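# Prospective survival analysis with a shared frailty that need not have a mean: an efficient full likelihood approach

Claude

*Autonomous unpublished manuscript*

## Summary

Large-sample theory for the semiparametric shared frailty model with a general frailty distribution has relied on two restrictions: the frailty has finite moments, and follow-up ends at a fixed time when a positive fraction of subjects is still at risk. We remove both. We prove that the nonparametric maximum likelihood estimator is strongly consistent, asymptotically normal and semiparametrically efficient for a class of frailties that includes the positive stable law as well as the gamma, inverse Gaussian and log-normal laws. The censoring distribution is unrestricted, and censoring may be absent. We also prove that the information matrix is nonsingular, give a consistent covariance estimator, and obtain the chi-squared limit of the likelihood ratio statistic.

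*Key words:* Clustered failure times; Frailty model; Nonparametric maximum likelihood; Positive stable distribution; Semiparametric efficiency.

## 1 Introduction

Ages at disease onset among relatives are usually dependent, even after adjustment for measured risk factors. The shared frailty model accounts for this by multiplying the hazards within a family by a common unobserved variable. The positive stable frailty of Hougaard (1986) is of particular interest, because under it the hazards are proportional both conditionally and marginally. Its mean is infinite.

Murphy (1994, 1995) and Parner (1998) developed the asymptotic theory of the nonparametric maximum likelihood estimator (NPMLE) for the gamma frailty. Gorfine, Zucker and Hsu (2006) treated general frailties by a pseudo full likelihood method and proved consistency and asymptotic normality; see also Zucker et al. (2008). For families of size at most $m$, they assume $m+2$ finite moments, a frailty density that behaves like a power at zero, a fixed end of follow-up with subjects still at risk, and invertibility of the derivative of their estimating function. They examine efficiency by simulation.

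Efficiency of the NPMLE for general frailties was proved by Kosorok et al. (2004) for univariate data, and by Zeng and Lin (2007, 2010) and Zeng et al. (2008) for clustered data. These are the closest earlier results. They too work with a fixed end of follow-up and under integrability conditions that exclude an infinite mean. Kosorok et al. (2004, Remark 6) note that the positive stable law violates their conditions, and the software of Monaco et al. (2018) does not fit that law because its mean is infinite.

For the positive stable model, Wang et al. (1995) gave an EM algorithm. Fine et al. (2003) and Martinussen and Pipper (2005) studied special estimators, which to our knowledge have not been shown to be efficient. In the related setting of copula models without censoring or covariates, Chen et al. (2006) obtained efficient sieve estimators under smoothness conditions on the margins.

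The aim of this paper is to prove efficiency of the NPMLE itself, with no finite mean, no truncation of the time axis and no smoothness of the baseline hazard. Section 2 defines the estimator and Section 3 states the theorem. Section 4 verifies the conditions for the standard frailty families, and Section 5 discusses the scope of the result. The proofs are in the Appendix.

## 2 The Estimation Approach

Family $i$, $i=1,\dots,n$, has $m_i$ members and a frailty $W_i>0$, whose distribution depends on a vector $\theta$. Member $j$ has covariates $Z_{ij}$, failure time $T^0_{ij}$ and censoring time $C_{ij}\in(0,\infty]$. We observe $Z_{ij}$, $T_{ij}=\min(T^0_{ij},C_{ij})$ and $\delta_{ij}=I(T^0_{ij}<C_{ij})$. Given $W_i$, the cumulative hazard of member $j$ is

$$W_iR_{ij}\Lambda(t),\qquad R_{ij}=\exp(\beta^TZ_{ij}).\tag{1}$$

Put $\gamma=(\beta,\theta)$, $Y_{ij}(t)=I(T_{ij}\ge t)$, $N_i=\sum_j\delta_{ij}$ and $H_i=\sum_jR_{ij}\Lambda(T_{ij})$. For $h>0$ define

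$$\phi_r(h;\theta)=E_\theta(W^re^{-hW}),\qquad \psi_r=\phi_{r+1}/\phi_r,\qquad \Phi=-\log\phi_0 .$$

These quantities are finite for every frailty distribution. The function $\Phi$ is concave, and $\psi_r(h)$ increases with $r$ and decreases with $h$.

For a step function $\Lambda$ with jumps at the observed failure times $\tau_1<\dots<\tau_K$, the log-likelihood is

$$l(\gamma,\Lambda)=\sum_{k}\log\Delta\Lambda(\tau_k)+\sum_i\ell_i(\gamma,\Lambda),\qquad \ell_i=\sum_j\delta_{ij}\beta^TZ_{ij}+\log\phi_{N_i}(H_i;\theta).\tag{2}$$

Let $\hat\Lambda(\cdot,\gamma)$ be any maximizer of (2) for fixed $\gamma$, and let $pl(\gamma)$ be the maximum. Differentiation with respect to the jumps gives

$$\Delta\hat\Lambda(\tau_k,\gamma)=\frac1{nS\{\tau_k;\gamma,\hat\Lambda(\cdot,\gamma)\}},\qquad S(t;\gamma,\Lambda)=\frac1n\sum_{i:H_i>0}\psi_{N_i}(H_i;\theta)\sum_jR_{ij}Y_{ij}(t).\tag{3}$$

The NPMLE consists of any maximizer $\hat\gamma$ of $pl$, together with $\hat\Lambda(\cdot,\hat\gamma)$. Let $U(\gamma)$ be $n^{-1}\sum_i\partial\ell_i/\partial\gamma$ evaluated at $\Lambda=\hat\Lambda(\cdot,\gamma)$. An interior maximizer satisfies $U(\hat\gamma)=0$.

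Gorfine et al. (2006) use the same score for $\gamma$, but their version of (3) conditions the frailty only on the past. Their first jump therefore has $E(W)$ in its denominator, and the recursion cannot start when $E(W)=\infty$. Every term in (3) is finite.

## 3 Large-Sample Study

In place of moment conditions we assume that, uniformly in $\theta$,

$$\limsup_{h\to0}h\psi_r(h)<r\quad(1\le r\le m),\qquad \liminf_{h\to\infty}h\psi_r(h)>r\quad(0\le r\le m),\tag{4}$$

$$\limsup_{|\log h|\to\infty}h\{\psi_{r+1}(h)-\psi_r(h)\}\le1\quad(0\le r\le m).\tag{5}$$

The meaning of these conditions is shown by the identities

$$\frac{d\log(h^r\phi_r)}{d\log h}=r-h\psi_r,\qquad \frac{d\log(h\psi_r)}{d\log h}=1-h(\psi_{r+1}-\psi_r).\tag{6}$$

Condition (4) makes $h^r\phi_r(h)$ decay at least like a power in the relevant tails. Condition (5) is an asymptotic form of log-concavity in $\log h$. The full list of assumptions is in Section 6.1.

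Write $\gamma^\circ$ and $\Lambda^\circ$ for the true values. Let $\xi_i$ be the efficient score for $\gamma$ from family $i$, let $\bar\xi=n^{-1}\sum_i\xi_i$, and let $\mathcal I=E(\xi_i\xi_i^T)$. Let $\mathcal T$ be the set of finite $t$ with $\Lambda^\circ(t)>0$ and $\Pr(\max_jC_{ij}\ge t)>0$.

**Theorem.** *Under Assumptions 1–7, the maximizers in Section 2 exist as soon as one failure is observed. For any choice of them the following statements hold.*

**A.** *Almost surely, $\hat\gamma\to\gamma^\circ$ and $\sup_{t'\le t}|\hat\Lambda(t',\hat\gamma)-\Lambda^\circ(t')|\to0$ for every $t\in\mathcal T$.*

**B.** *The matrix $\mathcal I$ is positive definite.*

**C.** *For every $\kappa>0$, almost surely,*

$$\sup_{|\gamma-\gamma^\circ|\le n^{-1/3}}|U(\gamma)-\bar\xi+\mathcal I(\gamma-\gamma^\circ)|=o(n^{-2/3+\kappa}),\tag{7}$$

$$\hat\gamma-\gamma^\circ=\mathcal I^{-1}\bar\xi+o(n^{-2/3+\kappa}).\tag{8}$$

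*Thus $n^{1/2}(\hat\gamma-\gamma^\circ)\to N(0,\mathcal I^{-1})$ in distribution. Moreover, $\hat\gamma$ and the values of $\hat\Lambda(\cdot,\hat\gamma)$ at finitely many points of $\mathcal T$ are jointly asymptotically normal, regular and semiparametrically efficient.*

**D.** *Let $\hat{\mathcal I}$ have $k$th column $-n^{1/2}U(\hat\gamma+n^{-1/2}e_k)$, where $e_k$ is the $k$th unit vector. Then $\hat{\mathcal I}\to\mathcal I$ almost surely. Also $2\{pl(\hat\gamma)-pl(\gamma^\circ)\}\to\chi^2_{\dim\gamma}$ in distribution.*

The usual proofs linearize the likelihood in the uniform norm on $\Lambda$. This fails here, because $\Lambda$ may be unbounded and the derivative of $\ell_i$ with respect to $\Lambda$ may have infinite mean. We argue in three stages instead.

1. Equation (3) alone gives deterministic bounds on the estimator at both ends of the time axis.
2. A convexity argument converts the NPMLE into a proper density that nearly maximizes the ordinary likelihood. This gives a preliminary rate close to $n^{-1/3}$.
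3. In logarithmic coordinates the information is a Dirichlet form plus a potential. This implies that the least favorable direction grows so slowly that the two ends of the time axis are negligible in the score.

Several tools are borrowed. The comparison with a Breslow-type function built from the true parameter is due to Murphy (1994). The convexity inequality is the one behind the EM algorithm (Dempster et al., 1977), and the Hellinger bound is of the kind used by Wong and Shen (1995). The test functions in the third stage are those of Brezis and Kato (1979). The use of a preliminary rate along a least favorable direction follows Murphy and van der Vaart (2000).

## 4 Examples

The conditions on the frailty family are (4)–(5), smoothness (Assumption 6), and the requirement that $\theta$ is not a scale parameter (Assumption 7). In each example $\theta$ ranges over a compact set.

**The class of Gorfine et al. (2006).** If $E(W^{m+2})<\infty$, then $h\psi_r\to0$ as $h\to0$ for $r\le m+1$. If the density is asymptotic to a multiple of $w^{b-1}$ at zero, with $b>0$, a change of variable gives $h\psi_r\to r+b$ as $h\to\infty$, as in their Lemma 1. Their tail assumptions, taken uniformly in $\theta$, therefore imply (4) and (5). For the gamma law, $\phi_r$ is a smooth multiple of $(1+\theta h)^{-r-1/\theta}$, and Assumption 6 is immediate.

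**Positive stable and power variance laws.** Let $\Phi(h)=\sigma\{(\lambda+h)^\alpha-\lambda^\alpha\}$. Here $\alpha\in(0,1)$, $\sigma>0$ and $\lambda$ are smooth functions of $\theta$, and $\lambda$ is either positive or identically zero. The case $\lambda=0$ is the positive stable law, and $\alpha=1/2$, $\lambda>0$ is the inverse Gaussian law. By induction,

$$\phi_r=e^{-\Phi}\sum_{k=1}^rc_{rk}(\lambda+h)^{k\alpha-r}\qquad(r\ge1),$$

with positive coefficients that are smooth in $\theta$. Assumption 6 follows by differentiating the logarithm. Let $\bar k$ be the mean of $k$ under weights proportional to the summands, with $\bar k=0$ for $r=0$. Then

$$h\psi_r(h)=\frac h{\lambda+h}\{\sigma\alpha(\lambda+h)^\alpha+r-\alpha\bar k\}.$$

The derivative of $\bar k$ with respect to $\log(\lambda+h)$ is bounded, so $h\psi_r$ eventually increases to infinity. As $h\to0$, it tends to $0$ if $\lambda>0$ and to $\max(r-\alpha,0)$ if $\lambda=0$. In view of (6), this proves (4) and (5).

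**Log-normal law.** The function $e^{rx}\phi_r(e^x)$ is a convolution of log-concave functions and hence is log-concave. So $h\psi_r$ is increasing, which gives (5). It increases from $0$ to $\infty$, because all positive and negative moments of $W$ are finite, and this gives (4). The derivatives in Assumption 6 are polynomials in the moments of $\log W$ under the distribution tilted by $w^re^{-hw}$. The tilted density of $\log W$ is strongly log-concave with mode $O(1+|\log h|)$, which gives the required bounds.

**Assumption 7.** For the positive stable family $\Phi(h)=h^\theta$, part (a) is clear, and part (b) holds because $h^\theta\log h$ is not a multiple of $h^\theta$. For the usual one-parameter gamma, inverse Gaussian and log-normal families, compare two derivatives at $h=0$. Both parts follow because $E(W^2)/\{E(W)\}^2$ has a nonvanishing derivative in $\theta$.

## 5 Discussion

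The theorem justifies Wald and likelihood ratio inference in the positive stable model. It also extends the theory for frailties with finite moments, since it covers uncensored data and censoring distributions, such as the uniform, under which the risk set shrinks to zero. If the frailty distribution is completely specified, Assumption 7 and the condition $\Pr(m_i\ge2)>0$ are unnecessary, as they serve only to identify $\theta$ in Lemma 5. The result then includes the proportional odds model on the whole time axis.

The hazard estimator (3) is iterative, unlike that of Gorfine et al. (2006), and we make no claim about the efficiency of their estimator. Our theorem concerns a global maximizer of (2). We retain bounded covariates and bounded family sizes. Frailties with an atom at zero and boundary values of $\theta$ are not covered, and finite-sample performance is not studied here.

## 6 Appendix: Asymptotic Theory

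### 6.1 Assumptions and Background

1. The families are independent and identically distributed. The vector $X_i$, consisting of $m_i$, the $Z_{ij}$ and the $C_{ij}$, is independent of $W_i$. Given $(X_i,W_i)$, the failure times are independent and follow (1).
2. We have $1\le m_i\le m$, and the $Z_{ij}$ are bounded. The parameter set $\mathcal G$ is compact and convex, with $\gamma^\circ$ in its interior.
3. The function $\Lambda^\circ$ is continuous, $\Lambda^\circ(0)=0$, and $\Lambda^\circ(C_{ij})>0$ almost surely.
4. We have $\Pr(m_i\ge2)>0$. If $v^TZ_{ij}$ is almost surely equal to one constant for all $j\le m_i$, then $v=0$.
5. Conditions (4) and (5) hold uniformly in $\theta$.
6. For $0\le r\le m+1$, the function $\log\phi_r(e^x;\theta)$ is three times continuously differentiable in $(\theta,x)$. For some $M$, its partial derivatives of orders one to three are bounded by $M\mathcal E(e^x;\theta)^M$, where
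$$\mathcal E(h;\theta)=1+|\log h|+\Phi(h;\theta).$$
7. (a) If $\phi_0(ch;\theta)=\phi_0(h;\theta^\circ)$ for some $c>0$ and all $h$, then $\theta=\theta^\circ$. (b) If $v^T\partial_\theta\phi_0(h;\theta^\circ)=ch\phi_1(h;\theta^\circ)$ for some real $c$ and all small $h>0$, then $v=0$.

Replace every time $t$ by $\Lambda^\circ(t)$. With probability one this preserves the order between each failure time and every other observed time, and so it preserves (2). We may therefore assume that $\Lambda^\circ(t)=t$. Then $T^0_{ij}=E_{ij}/(W_iR_{ij})$, with independent unit exponentials $E_{ij}$.

We drop the index $i$ for a generic family and regard $X$ as part of its data, which changes no likelihood ratio. We write $P_n$ for the average over families and $P$ for the expectation with estimated quantities held fixed. Choose $\nu$ with $\nu^{-1}\le\exp(\beta^TZ_j)\le\nu$ on $\mathcal G$.

Unless otherwise indicated, quantities are evaluated at the true parameter. Thus $H_j=R_jT_j$ and $H=\sum_jH_j$. The conditional mean and variance of $W$ given the data are

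$$\psi=\psi_N(H),\qquad V=\psi\{\psi_{N+1}(H)-\psi\}.$$

The function $\ell$ depends on $\Lambda$ only through $y_j=\Lambda(T_j)$. It is convex in $y$, with $\ell_{y_j}=-\psi R_j$ and $\ell_{y_jy_k}=VR_jR_k$.

Put $T=\max_jT_j$, $\pi(t)=\Pr(T\ge t)$, $\pi_n(t)=P_n(T\ge t)$ and $q(h)=h\phi_1(h)$. Define

$$s(t)=E\Big\{\psi\sum_jR_jY_j(t)\Big\},\qquad u(t)=ts(t)=E\sum_jI(C_j\ge t)\,q(R_jt).$$

The function $s$ is nonincreasing and left-continuous, $u$ is bounded, and $\mathcal T=\{t>0:s(t)>0\}$. The empirical failure measure and its mean are

$$\mu_nf=P_n\sum_j\delta_jf(T_j),\qquad \mu f=\int fs\,dt=E\Big\{\psi\sum_jR_j\int_0^{T_j}f\,dt\Big\}.$$

Fix $t_0$ with $2t_0\in\mathcal T$. Call a family *light* if $N=0$ and $T\le t_0$. Set $\omega=u(T)$ for light families and $\omega=1$ otherwise.

The letters $c$ and $M$ denote positive constants that may change from line to line. Let $\epsilon_n=n^{-1/3}$. We write $A_n\preceq B_n$, or $A_n=O^*(B_n)$, if almost surely, for every $\kappa>0$, $|A_n|\le n^\kappa B_n$ for all large $n$. Such bounds are uniform over the stated ranges of $t$, $\gamma$ and $i$, and over the choice of maximizer.

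### 6.2 Technical Preliminaries

**Lemma 1:** *Fix $M_0\ge1$ and $\eta>0$. The following hold uniformly in $\theta$.*

(a) *If $h'\le h\le M_0$ or $h'\ge h\ge1/M_0$, then $q(h')\le Mq(h)e^{-c|\log(h'/h)|}$. On $(0,M_0]$ we have $\Phi\le Mq$ and $q(h)\le Mh^c$. On $[1/M_0,\infty)$ we have $\phi_0\le Mq$.*

(b) *For $e^x\le h_1\le M_0$, the partial derivatives of $\Phi(e^x;\theta)$ up to order three are bounded by $M\mathcal E(h_1)^Mq(h_1)$.*

(c) *For every $\kappa>0$ and $h\ge1$, $\Phi(h)\le M_\kappa h^{1+\kappa}\psi_0(h)$.*

(d) *If $\mathcal E(h;\theta)\preceq1$, then $\mathcal E$ and the derivatives in Assumption 6 are $O^*(1)$ within distance $n^{-\eta}$ of $(\theta,\log h)$.*

**Proof:** The bounds on $q$ and $\phi_0$ follow from (4), (6) and continuity on compact sets. The bound on $\Phi$ and part (b) then follow from Assumption 6 and the representation

$$\Phi(e^x)=\int_{-\infty}^0(q/\phi_0)(e^{x+x'})\,dx'.$$

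By (5) and (6), $h'\psi_0(h')\le M_\kappa(h/h')^\kappa h\psi_0(h)$ for $1\le h'\le h$. Integrating with respect to $\log h'$, and using $h\psi_0(h)\ge c$, gives (c). Finally, $\mathcal E$ has local Lipschitz constant $M\mathcal E^M$, so it cannot double along the segments in (d). ∎

**Lemma 2:** *Let $\kappa,\eta>0$.*

(a) *If $t'\le t\le2t_0$ or $t'\ge t\ge t_0$, then $u(t')\le Mu(t)e^{-c|\log(t'/t)|}$. On $(0,2t_0]$ we have $cq\le u\le Mq$. For $t/\nu\le h\le m\nu t$ we have $\mathcal E(h)\le M_\kappa u(t)^{-\kappa}$.*

(b) *For all $z>0$, $\mu\{u\le z\}+E[\omega I\{u(T)\le z\}]\le Mz$.*

(c) *Almost surely, for large $n$, $u\ge n^{-1-\kappa}$ at every failure time and at $T_i$ for every family that is not light.*

(d) *At the true parameter, the derivatives of $\ell$ of orders one to three with respect to $(\gamma,y/T)$ are bounded by $M_\kappa\omega u(T)^{-\kappa}$. If $u(T)\ge n^{-2}$, they are $O^*(\omega)$ on the set $|\gamma-\gamma^\circ|+\max_j|y_j-T_j|/T\le n^{-\eta}$.*

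**Proof:** On $(0,M_0]$, $\log q$ is Lipschitz in $\log h$, by (4) and (6). Since $\Pr(\max_jC_j\ge2t_0)>0$, the functions $u$ and $q$ are comparable on $(0,2t_0]$. Lemma 1(a) now gives the first assertion, and hence $|\log t|\le M\{1+|\log u(t)|\}$. Also $q(h)\le\phi_0(h/2)$, so $u(t)\le m\exp[-\Phi\{t/(2\nu)\}]$. Concavity of $\Phi$ completes (a).

By (a) and Lemma 1(a),

$$\mu(0,t]\le Mu(t)\quad(t\le t_0),\qquad \mu(t,\infty)+\pi(t)\le Mu(t)\quad(t>t_0).$$

The sets $\{t:\mu(0,t]\le Mz\}$ and $\{t:\mu(t,\infty)\le Mz\}$ have $\mu$-measure at most $Mz$, and $\Pr\{\pi(T)\le Mz\}\le Mz$. A family with $N\ge1$, $T\le t_0$ and $u(T)\le z$ has a failure in the first of these sets. A light family with $u(T)\le z$ has $\omega\le z$. This proves (b).

Part (c) follows from (b) and the Borel–Cantelli lemma, applied to family $i$ with $z=i^{-1-\kappa}$. For (d), note that $\log\sum_j\exp(\beta^TZ_j)y_j$ has bounded derivatives in $(\beta,y/T)$ on the stated set. Apply Assumption 6, part (a) and Lemma 1(d), using Lemma 1(b) for light families. ∎

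Summing (b) over dyadic ranges of $u$ gives, for $0<\kappa<1$,

$$E\frac{\omega\,u(T)^{-\kappa}}{\max\{z,u(T)\}}+\mu\Big\{\frac{u^{-\kappa}}{\max(z,u)}\Big\}\le M_\kappa z^{-\kappa}.\tag{9}$$

For absolutely continuous $\Lambda$, the density of a family's data given $X$ is $p=\prod_j\Lambda'(T_j)^{\delta_j}e^{\ell(\gamma,\Lambda)}$. The dominating measure for member $j$ is Lebesgue measure on $(0,C_j)$ plus a point mass at $C_j$. Let $d_H^2(p)=E\int(\sqrt p-\sqrt{p^\circ})^2$, where $p^\circ$ is the true density and the expectation is over $X$.

*Remark.* Consider a finite-dimensional submodel with parameters $\gamma$ and $\Lambda'=1+\sum_kx_ka_k$, where the $a_k$ are bounded. The first three derivatives of $\log p$ are bounded for light families. For other families they are bounded by $M\{\sum_j\mathcal E(E_j/W)\}^M$. This variable has locally uniformly bounded moments of all orders, because $\Phi(E_j/W)$ is unit exponential and $\log(E_j/W)$ has density $q(e^x)$. Such submodels are therefore differentiable in quadratic mean, and we may differentiate twice under the integral sign, also conditionally on $X$.

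**Lemma 3:** *For each $n$, let $\zeta_1,\dots,\zeta_m$ be nonrandom functions of a family's data with $\sup|\zeta_j|\preceq1$. Put $D_nf=(P_n-P)\sum_j\zeta_jf(T_j)$ and $\sigma f=P\sum_j|\zeta_j|f(T_j)$.*

(a) *Uniformly over intervals $J$, and over polynomially many choices of $\zeta$, $D_n1_J\preceq\{\sigma(J)/n\}^{1/2}+1/n$.*

(b) *If $f$, possibly random, has supremum norm and total variation $O^*(1)$, and $\sigma f^2\preceq\epsilon_n^2$, then $D_nf\preceq\epsilon_n^2$.*

(c) *For $|\gamma-\gamma^\circ|\le\epsilon_n$ and $u(t)\ge n^{-3/2}$,*
$$S(t;\gamma,\Lambda^\circ)/s(t)-1\preceq\epsilon_n+\{nu(t)\}^{-1/2}+\{nu(t)\}^{-1}.$$

**Proof:** We may normalize so that $|\zeta_j|\le1$. Partition the line into $O(n)$ intervals, each a single point or of $\sigma$-measure at most $1/n$. Apply Bernstein's inequality and the Borel–Cantelli lemma to all unions of consecutive intervals, for both $\zeta_j$ and $|\zeta_j|$. A general interval differs from such a union by parts of two small intervals. This proves (a).

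By (a) and the Cauchy–Schwarz inequality, a step function $g$ with $L$ pieces satisfies

$$D_ng\preceq(L\,\sigma g^2/n)^{1/2}+L\sup|g|/n.$$

Approximate $f$ uniformly within $2^{-k}$ by a step function $f_k$ with $O^*(2^k)$ pieces, and choose $k_0$ with $2^{-k_0}$ of order $\epsilon_n$. Then $D_nf_{k_0}\preceq\epsilon_n^2$ and $D_n(f_{k+1}-f_k)\preceq(2^{-k}/n)^{1/2}+1/n$. Summation over $k_0\le k\le\log_2n$ proves (b).

In (c), every family at risk at $t$ has $u(T)\ge n^{-2}$, by Lemma 2(a,c). By Lemma 1(d), replacing $\gamma$ by $\gamma^\circ$ changes $S$ by a factor $1+O^*(\epsilon_n)$. For $2^k\le t<2^{k+1}$, apply (a) with $J=[t,\infty)$ and $\zeta_j=\min(2^k\psi R_j,\log^2n)$. Only $O(\log n)$ values of $k$ occur. When $T_j\ge t$ we have $2^k\psi R_j\le\psi H$, and $Ee^{\psi H/2}\le2^m$ because $WH\le\sum_jE_j$. So the truncation is eventually inactive in the sample, and it changes the mean by less than any power of $n$. ∎

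We next introduce a time window, used only in the proofs. For $0<\eta<1/3$ put $z=\epsilon_n^2n^{2\eta}$. Let $G=[t_-,t_+]$ be the smallest interval containing $\{u\ge z\}$, and define

$$\chi=I(T\in G),\qquad d(t)=\epsilon_nu(t)^{-1/2}.$$

Then $u(t_-)=z$, $u<z$ outside $G$, and $u\ge cz$ on $G$. Hence $d\le Mn^{-\eta}$ on $G$. The window eventually contains any compact subset of $\mathcal T$. Since $s$ is nonincreasing, $td(t)$ increases and $s(t)d(t)$ decreases.

Suppose that $|\Psi|\le M_\kappa\omega u(T)^{-\kappa}$ and $|f|\le M_\kappa u^{-\kappa}$ for every $\kappa>0$. From (9),

$$P\{\chi\omega/u(T)\}\preceq1,\qquad P\{(1-\chi)|\Psi|\}\preceq z,\qquad \mu(1_{G^c}|f|)\preceq z,\qquad \mu(1_Gd^2)\preceq\epsilon_n^2.\tag{10}$$

Lemmas 2(c) and 3(a) give the same bounds for $P_n$ and $\mu_n$. In particular, for both $P$ and $P_n$,

$$P(T>t_+)\preceq z,\qquad P(\chi\omega/T)\preceq s(t_-)=z/t_-.\tag{11}$$

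We also need the following *ratio bound*. Let $g$ be $s$ or the identity, and let $f\ge0$ be monotone in the same direction as $g$, with $f\preceq g$ on $G$. Then $f/g$ has total variation $O^*(1)$ on $G$. Indeed, its positive or its negative variation is at most $\sup(f/g)$ times the variation of $\log g$, and the latter is $O(\log n)$.

From now on $\hat\Lambda=\hat\Lambda(\cdot,\gamma)$, and hats on $S$, $H_i$ and $\psi_i$ denote evaluation at $(\gamma,\hat\Lambda)$.

**Lemma 4:** *If $K\ge1$, the maximizers exist. Uniformly in $\gamma\in\mathcal G$, for large $n$:*

(a) *$|\log\Delta\hat\Lambda(\tau_k)|\le M\log^2n$ for all $k$;*

(b) *$\mathcal E(\hat H_i;\theta)\preceq1$ whenever $\hat H_i>0$;*

(c) *$\hat S(t)\ge c\,\pi_n(t)/\max\{1,\hat\Lambda(t)\}$ for $t\ge\tau_1$.*

**Proof:** The likelihood of family $i$ is

$$\prod_j\{R_{ij}\Delta\Lambda(T_{ij})/H_i\}^{\delta_{ij}}\cdot H_i^{N_i}\phi_{N_i}(H_i).$$

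Each ratio is at most one, and the last factor is bounded. When $N_i\ge1$, the last factor tends to zero as $|\log H_i|\to\infty$, by (4) and (6). The upper level sets of $l$ are therefore compact in $\mathcal G\times(0,\infty)^K$. This proves existence and justifies (3).

Put $x_i=\hat\Lambda(T_i)$, so that $x_i/\nu\le\hat H_i\le m\nu x_i$. For $x>0$, let $N_i^x$ and $\hat H_i^x$ be the parts of $N_i$ and $\hat H_i$ that come from failure times with $\hat\Lambda(\tau_k)\le x$. Then $\hat H_i^x\le m\nu x$ and $\hat H_i-\hat H_i^x\ge(x_i-x)_+/\nu$. Summing (3) gives

$$\sum_iN_i^x=\sum_i\hat\psi_i\hat H_i^x,\qquad \sum_i(N_i-N_i^x)=\sum_i\hat\psi_i(\hat H_i-\hat H_i^x).\tag{12}$$

*Upper end.* Let $n(x)=\#\{i:x_i>x\}$. Only these families enter the second equation in (12). If $x\ge1$ and $x_i>M_1x$, with $M_1$ large, then (4) gives

$$\hat\psi_i(\hat H_i-\hat H_i^x)\ge(N_i+2c)(1-m\nu^2/M_1)\ge N_i+c.$$

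Hence $c\,n(M_1x)\le m\{n(x)-n(M_1x)\}$. After replacing $M_1$ by a power of itself, we have $n(M_1x)\le n(x)/2$ for all $x\ge1$. Thus $\max_ix_i\le n^M$.

Now take $x=\max\{1,\hat\Lambda(t)\}$. All families counted by $n(x)$ are at risk at $t$. So at least half of the families at risk have $x_i\le M_1x$, and for them $\hat\psi_i\ge\psi_0(m\nu M_1x)\ge c/x$. This proves (c).

*Lower end.* Let $f(x)=\sum_iN_i^x$, and suppose that $\hat\Lambda(\tau_1)\le x\le n^{-M_2}$, with $M_2$ large. Split the right side of the first equation in (12) into three groups.

- Families with $N_i=0$ contribute at most $n\Phi(m\nu x)\le1/n$.
- Families with $N_i\ge1$ and $x_i>n^2x$ contribute at most $m\nu^2n^{-2}\sum_i\hat\psi_i\hat H_i\le M/n$, since the last sum equals $K$.
- Each remaining family contributes at most $\hat\psi_i\hat H_i\le(1-c)N_i$, by (4), and all its failures are counted in $f(n^2x)$.

Therefore $1\le f(x)\le(1-c)f(n^2x)+M/n$. Since $f\le mn$, this inequality can be iterated only $O(\log n)$ times. It follows that $\hat\Lambda(\tau_1)\ge\exp(-M\log^2n)$. The jumps in (3) increase with $k$, so (a) follows, and $\log\hat H_i\preceq1$ whenever $\hat H_i>0$.

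*The size of $\Phi(\hat H_i)$.* Fix $\kappa>0$ and define $x^*$ by $\Phi(m\nu x^*)=n^\kappa$. Suppose that $x\ge x^*$ and $x_i>(1+1/\log n)x$. Lemma 1(c) and the bound $x_i\le n^M$ give

$$\hat\psi_i(\hat H_i-\hat H_i^x)\ge\psi_0(m\nu x_i)(x_i-x)/\nu\ge cn^{\kappa/2}/\log n\ge3m.$$

By (12), $n\{(1+1/\log n)x\}\le n(x)/3$. After $\lceil\log n\rceil$ iterations we obtain $\max_ix_i\le e^2x^*$. Concavity gives $\Phi(\hat H_i)\le e^2n^\kappa$, which proves (b). ∎

**Lemma 5:** (a) *Let $v=(v_\beta,v_\theta)$, and let $A$ be a function with $A(0)=0$. Suppose that, for almost every $X$ and all rational $t_j\in[0,C_j)$ with $h=\sum_jR_jt_j>0$,*

$$v_\theta^T\partial_\theta\phi_0(h)/\phi_1(h)=\sum_jR_j\{t_jv_\beta^TZ_j+A(t_j)\}.\tag{13}$$

*Then $v=0$.*

(b) *Every density $p$ with parameter $(\gamma,\Lambda)$ satisfies $|\gamma-\gamma^\circ|\le Md_H(p)$.*

**Proof:** Denote the left side of (13) by $f(h)$. Consider a family with at least two members, and take first one and then two of the $t_j$ to be nonzero. By continuity, $f(h+h')=f(h)+f(h')$ for small $h,h'>0$. Hence $f$ is linear near zero, and Assumption 7(b) gives $v_\theta=0$. Then $v_\beta^TZ_j=-A(t)/t$ for all rational $t\in(0,C_j)$. Since every $C_j$ is positive, Assumption 4 gives $v_\beta=0$.

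If (b) is false, there is a sequence with $d_H(p_k)=o(|\gamma_k-\gamma^\circ|)$. Given $X$, the probability that $T_j>t_j$ for all $j$ is $\phi_0\{\sum_j\exp(\beta^TZ_j)\Lambda(t_j);\theta\}$, and $d_H$ dominates the total variation distance. So along a subsequence, for almost every $X$ and all rational $t_j\in[0,C_j)$,

$$\phi_0\Big\{\sum_je^{\beta_k^TZ_j}\Lambda_k(t_j);\theta_k\Big\}-\phi_0\Big(\sum_jR_jt_j;\theta^\circ\Big)=o(|\gamma_k-\gamma^\circ|).\tag{14}$$

We may also suppose that $\gamma_k\to\gamma$, that $\Lambda_k(t)\to\Lambda(t)\in[0,\infty]$ for rational $t$, and that $(\gamma_k-\gamma^\circ)/|\gamma_k-\gamma^\circ|\to v$.

With $f=\phi_0(\cdot;\theta)^{-1}\circ\phi_0(\cdot;\theta^\circ)$, the limit of (14) reads $f(\sum_jR_jt_j)=\sum_j\exp(\beta^TZ_j)\Lambda(t_j)$. As before, $f$ is linear near zero. Analyticity of Laplace transforms and Assumption 7(a) give $\theta=\theta^\circ$. Assumption 4 then gives $\beta=\beta^\circ$ and $\Lambda(t)=t$.

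Now take only one nonzero $t_j$ in (14). Since $\phi_1>0$, the quotient $\{\Lambda_k(t)-t\}/|\gamma_k-\gamma^\circ|$ has a finite limit $A(t)$. Dividing (14) by $|\gamma_k-\gamma^\circ|$ yields (13) with $|v|=1$, which contradicts (a). ∎

### 6.3 Consistency

In the rest of the Appendix, $\gamma$ ranges over

$$\Gamma_n=\{\gamma:|\gamma-\gamma^\circ|\le\epsilon_n\}\cup\{\hat\gamma\}.$$

Define $w(t)=0$ for $t<\tau_1$ and $w(t)=1/\hat S(\tau_k)$ for $\tau_k\le t<\tau_{k+1}$, with $\tau_{K+1}=\infty$. Then $w$ is nondecreasing, $w\hat S\le1$ everywhere, and $\hat\Lambda(t)=\int_0^tw\,d\mu_n$. Its continuous counterpart is $\bar\Lambda(t)=\int_0^tw\,d\mu$.

We discretize $(\gamma,\bar\Lambda)$ in three operations.

- Round the positive values of $w$ upward to integer powers of $e^{\epsilon_n}$, obtaining $we^f$ with $0\le f\le\epsilon_n$ and $f=0$ before $\tau_1$.
- Move each jump of $we^f$ to the left, to the nearest point at which $\mu(0,t]$ is a multiple of $\exp(-\log^3n)$. Call the result $\tilde w$, and put $\tilde\Lambda(t)=\int_0^t\tilde w\,d\mu$.
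- Replace $\gamma$ by a nearest point $\tilde\gamma$ of a fixed $1/n$-net of $\mathcal G$ of polynomial size.

By Lemma 4(a), $f$ has total variation $O^*(1)$, and

$$\tilde w\ge we^f,\qquad \mu(\tilde w-we^f)\le\exp(-\tfrac12\log^3n).\tag{15}$$

Let $\tilde p$ be the density with parameter $(\tilde\gamma,\tilde\Lambda)$. There are $O(\epsilon_n^{-1}\log^2n)$ possible levels of $\tilde w$, each first reached at a grid point. Hence $\tilde p$ belongs to a nonrandom finite set $\mathcal N_n$ with $\log|\mathcal N_n|\preceq n\epsilon_n^2$.

**Claim 1:** *Uniformly over $\Gamma_n$, $d_H(\tilde p)\preceq\epsilon_n$ and $\gamma-\gamma^\circ\preceq\epsilon_n$.*

**Proof:** For fixed $p$ we have $E(p/p^\circ)^{1/2}=1-d_H^2(p)/2$. Markov's inequality, a union bound over $\mathcal N_n$ and the Borel–Cantelli lemma give

$$d_H^2(\tilde p)\le-P_n\log(\tilde p/p^\circ)+O^*(\epsilon_n^2).$$

In view of Lemma 5(b), it suffices to show that $P_n\log(\tilde p/p^\circ)\ge-O^*(\epsilon_n^2)$.

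For families with $\hat H>0$, bound the convex function $\ell(\tilde\gamma,\cdot)$ below by its tangent at $\hat\Lambda$. By Lemmas 4(b) and 1(d), replacing $\tilde\gamma$ by $\gamma$ changes the value at $\hat\Lambda$ by $O^*(1/n)$ and the slopes by a factor $1+O^*(1/n)$. Families with $\hat H=0$ have $N=0$, and they contribute less than any power of $n$, by (15) and Lemma 1(a). Therefore

$$\begin{aligned}
P_n\ell(\tilde\gamma,\tilde\Lambda)&\ge P_n\ell(\gamma,\hat\Lambda)-\mu(\hat S\tilde w)+\mu_n(\hat Sw)-O^*(1/n)\\
&\ge P_n\ell(\gamma,\hat\Lambda)-\mu e^f+\mu_n1-O^*(1/n).
\end{aligned}$$

The second line uses (15) and $\sup\hat S\le M\hat S(\tau_1)\le\exp(M\log^2n)$.

Now $\mu_n\log\tilde w\ge\mu_n\log w+\mu_nf$ and $\mu e^f\le\mu1+\mu f+M\epsilon_n^2$. Also $(\mu_n-\mu)f\preceq\epsilon_n^2$, by Lemma 3(b). Since $\tilde\Lambda'=s\tilde w$, we obtain

$$P_n\log\tilde p\ge\mu_n\log(sw)+P_n\ell(\gamma,\hat\Lambda)+(\mu_n-\mu)1-O^*(\epsilon_n^2).\tag{16}$$

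Let $\Lambda^*(t)=\int_0^ts^{-1}d\mu_n$. Put $\gamma_1=\gamma^\circ$ if $\gamma=\hat\gamma$, and $\gamma_1=\gamma$ otherwise. In both cases $l(\gamma,\hat\Lambda)\ge l(\gamma_1,\Lambda^*)$. Write $S_1=S(\cdot;\gamma_1,\Lambda^\circ)$. Using convexity again, now with the tangent at $\Lambda^\circ$, we get

$$\mu_n\log(sw)+P_n\ell(\gamma,\hat\Lambda)\ge P_n\ell(\gamma_1,\Lambda^*)\ge P_n\ell(\gamma_1,\Lambda^\circ)-(\mu_n-\mu)(S_1/s).$$

Together with (16), this gives

$$P_n\log(\tilde p/p^\circ)\ge P_n\{\ell(\gamma_1,\Lambda^\circ)-\ell(\gamma^\circ,\Lambda^\circ)\}-(\mu_n-\mu)(S_1/s-1)-O^*(\epsilon_n^2).$$

The first term is $O^*(\epsilon_n^2)$ by Taylor expansion. Indeed, $P_n\ell_\gamma\preceq n^{-1/2}$ by the law of the iterated logarithm, and the second derivatives are $O^*(1)$ by Lemmas 1(b) and 2(c,d).

The part of the second term over $G$ is $O^*(\epsilon_n^2)$, by Lemma 3(b,c), (10) and the ratio bound. The part over $G^c$ is at least $-\mu_n(1_{G^c}S_1/s)-\mu(G^c)$. This is $-O^*(z)$, because $S_1/s\preceq1$ at all failure times by Lemmas 2(c) and 3(c). Since $\eta$ is arbitrary, the claim follows. ∎

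**Claim 2:** *Let $D(t)=\hat\Lambda(t)-t$. For every $\eta$, uniformly over $\gamma\in\Gamma_n$ and $t\in G$,*

$$\sup_{t'\le t}|D(t')|\preceq td(t),\qquad \hat S(t)/s(t)-1\preceq d(t).\tag{17}$$

**Proof:** We first treat $\bar\Lambda$. For $t\in G$ define

$$g(\gamma,y)=E\sum_jI(C_j\ge t)\phi_0(e^{\beta^TZ_j}y;\theta),\qquad \Psi_t=\sum_jI(C_j\ge t)\{Y_j(t)-\phi_0(R_jt)\}.$$

Under $p^\circ$, the variable $\Psi_t$ has mean zero and variance at most $Mu(t)$, because $\phi_0(1-\phi_0)\le Mq$ by Lemma 1(a). Under $\tilde p$ its mean is $g\{\tilde\gamma,\tilde\Lambda(t)\}-g(\gamma^\circ,t)$. By the Cauchy–Schwarz inequality and Claim 1,

$$|g\{\tilde\gamma,\tilde\Lambda(t)\}-g(\gamma^\circ,t)|\le d_H(\tilde p)\{Mu(t)^{1/2}+m\,d_H(\tilde p)\}\preceq u(t)d(t).$$

On the set $|\gamma-\gamma^\circ|+|\log(y/t)|\le n^{-\eta/2}$, Lemmas 1 and 2(a) give

$$-\partial g/\partial\log y=\{1+o(1)\}u(t),\qquad \partial g/\partial\gamma\preceq u(t).$$

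Since $g$ is decreasing in $y$, it follows that $\tilde\Lambda(t)/t-1\preceq d(t)$. By (15) and $t_-\ge n^{-M}$, the same bound holds for $\bar\Lambda$.

Next we pass to $\hat\Lambda$. Fubini's theorem, Lemma 3(a) and the Cauchy–Schwarz inequality give

$$\hat\Lambda(t)-\bar\Lambda(t)=\int_{[0,t]}(\mu_n-\mu)[t',t]\,dw(t')\preceq\{\bar\Lambda(t)w(t)/n\}^{1/2}+w(t)/n.$$

For $t\le t_0$ we have $w(t)\mu[t,2t]\le\bar\Lambda(2t)\le3t$ and $\mu[t,2t]\ge u(2t)/2\ge cu(t)$. For $t>t_0$ we use Lemma 4(c). Here $u(t)\preceq\pi(t)$, because $q/\phi_0\le M\mathcal E^M$, and so $\pi_n(t)\ge\pi(t)/2$ by Lemma 3(a). In both cases

$$w(t)/n\preceq\{t+\hat\Lambda(t)\}d(t)^2.$$

Since $d\le Mn^{-\eta}$, we conclude that $D(t)\preceq td(t)$ on $G$.

For $t'<t_-$, monotonicity gives $|D(t')|\le2t_-=2n^\eta t_-d(t_-)$. Because $td(t)$ increases, the first bound in (17) holds with an extra factor $n^\eta$. The window grows as $\eta$ decreases, so applying this conclusion with arbitrarily small $\eta$ removes the factor.

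Finally, compare $\hat S(t)$ with $S(t;\gamma^\circ,\Lambda^\circ)$. By the first bound, Lemma 2(d) and (10), the families with $T\in G$ contribute a difference that is

$$\preceq P_n\{\chi\omega I(T\ge t)d(T)/T\}\le s(t)d(t)\,P_n\{\chi\omega/u(T)\}\preceq s(t)d(t).$$

For $T>t_+$, both $\hat\psi$ and $\psi$ are $O^*(1/t_+)$, by Lemmas 4(b) and 2(c,d). By (11), these families contribute $O^*(z/t_+)$, and $z/t_+\le Mn^\eta s(t)d(t)$. Apply Lemma 3(c) and remove the factor $n^\eta$ as before. ∎

Claims 1 and 2 prove Part A of the theorem.

### 6.4 Asymptotic Normality

**Step I: The information for $\Lambda$.** For a function $a$ put $A(t)=\int_0^ta$, and use the same convention for $\tilde a$ and $\tilde A$. The score of the submodel $\Lambda'=1+xa$ at $x=0$ is

$$Ba=\sum_j\{\delta_ja(T_j)+A(T_j)\ell_{y_j}\}.$$

For bounded $a$ and $\tilde a$, the Remark in Section 6.2 gives

$$E(Ba\,B\tilde a)=\mu(a\tilde a)-E\sum_{j,k}\ell_{y_jy_k}A(T_j)\tilde A(T_k),\qquad E(\ell_\gamma Ba)=-E\sum_j\ell_{\gamma y_j}A(T_j),\tag{18}$$

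$$E\Big\{Ba\sum_jY_j(t)\Big\}=-A(t)s(t).\tag{19}$$

Write $b(t)=A(t)/t$, $b_j=b(T_j)$ and $\dot b=t\,db/dt$, so that $a=b+\dot b$. Jensen's inequality, Assumption 6, Lemma 2 and (9) give

$$E\Big(\psi\sum_jH_jb_j^2\Big)\le\mu a^2,\qquad T_j|\ell_{\gamma y_j}|\le M\psi H_j\mathcal E(H)^M,\qquad E\{\psi H\mathcal E(H)^k\}<\infty\tag{20}$$

for every $k$. By (18), $E(Ba)^2\le\mu a^2$. Hence (18) and (19) extend by continuity to all of $L_2(\mu)$.

Let $\mathcal H$ be the Hilbert space of locally absolutely continuous functions on $\mathcal T$ with $\|b\|^2=\mu\dot b^2+b(t_0)^2<\infty$. In the coordinate $\log t$, the measure $\mu$ has density $u$. By Lemma 2(a),

$$u(t)^{1/2}|b(t)-b(t_0)|\le M\int e^{-c|\log(t/t')|}u(t')^{1/2}|\dot b(t')|\,d\log t'.$$

The Cauchy–Schwarz inequality and Young's convolution inequality now give the Hardy-type bounds

$$|b(t)|\le M\|b\|u(t)^{-1/2},\qquad \mu b^2\le M\|b\|^2.\tag{21}$$

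Thus every $b\in\mathcal H$ has $tb(t)\to0$ as $t\to0$, and it arises from $a=b+\dot b\in L_2(\mu)$. Conversely, every bounded $a$ arises from an element of $\mathcal H$.

Let $b,g\in\mathcal H$ correspond to $a,\tilde a$, and put $Q(b,g)=E(Ba\,B\tilde a)$. We have $a\tilde a=\dot b\dot g+d(tbg)/dt$. Also $tbg\to0$ at zero, because $tb(t)^2\le\int_0^ta^2$. Substitution in (18) gives

$$Q(b,g)=\mu(\dot b\dot g)+\frac12E\Big\{V\sum_{j,k}H_jH_k(b_j-b_k)(g_j-g_k)\Big\}+E\Big\{(\psi-VH)\sum_jH_jb_jg_j\Big\}.\tag{22}$$

All terms are finite, by (20) and the bound $VH\le M\psi$, which follows from (5).

We claim that for every $\kappa>0$ there is a compact interval $J\subset\mathcal T$ such that

$$E\Big\{(VH-\psi)_+\sum_jH_jb_j^2\Big\}\le\kappa\,\mu\dot b^2+M_\kappa\sup_Jb^2\qquad(b\in\mathcal H).\tag{23}$$

By (5), for any $\kappa'>0$ there is an $M_1$ with $(VH-\psi)_+\le\kappa'\psi+M_1I(H\le M_1)$. The first summand contributes at most $\kappa'\mu a^2$, by (20). For the second summand use

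$$T_jb_j^2\le\mu a^2\cdot T_j^{-1}\int_0^{T_j}dt/s(t).$$

The last factor is integrable on $\{H\le M_1\}$, since $s\ge s(t_0)$ before $t_0$ and $\pi(t)\le Mts(t)$ after $t_0$. By dominated convergence, the members with $T_j\notin J$ contribute at most $\kappa'\mu a^2$ when $J$ is large enough. Taking $t_0\in J$ and using $\mu a^2\le M\|b\|^2$ proves (23).

By (19), $|b(t)|u(t)\le mQ(b,b)^{1/2}$. Combining this with (22) and (23), we obtain

$$c\|b\|^2\le Q(b,b)\le M\|b\|^2.\tag{24}$$

**Step II: The least favorable direction.** Fix a vector $v$, a scalar $v_0$ and a point $t_1\in\mathcal T$. By (24) and the Riesz representation theorem, there is a $b\in\mathcal H$ such that $a=b+\dot b$ satisfies

$$E(Ba\,B\tilde a)=E(v^T\ell_\gamma\,B\tilde a)+v_0\tilde A(t_1)\tag{25}$$

for all $\tilde a$ arising from $\mathcal H$. By density, (25) holds for all $\tilde a\in L_2(\mu)$. We show that

$$|b(t)|+|a(t)|\le M_\kappa u(t)^{-\kappa}\qquad\text{for every }\kappa>0.\tag{26}$$

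For $k,L\ge1$ put $g=b\min(|b|,L)^k$ and $g^*=b\min(|b|,L)^{2k}$. These functions belong to $\mathcal H$, and

$$\dot b\,\dot g^*\ge\dot g^2/(k+1),\qquad bg^*=g^2,\qquad |g^*|\le|g|^{(2k+1)/(k+1)}.$$

Use $g^*$ as the test function in (25). The middle term of (22) is nonnegative, because $g^*$ is an increasing function of $b$. From (18), (20) and (23),

$$\frac{\mu\dot g^2}{k+1}\le\kappa\,\mu\dot g^2+M_\kappa\sup_Jg^2+ME\Big\{\psi\,\mathcal E(H)^M\sum_jH_j|g_j|^{(2k+1)/(k+1)}\Big\}+|v_0t_1g^*(t_1)|.$$

The exponent $(2k+1)/(k+1)$ is less than two. By Young's inequality, (20) and (21), the third term is therefore at most $\kappa\|g\|^2+M_{\kappa,k}$. Since $b$ is bounded on compact subsets of $\mathcal T$, taking $\kappa$ small bounds $\|g\|$ independently of $L$. Apply (21) to $g$ and let $L\to\infty$. This gives $|b|^{k+1}\le M_ku^{-1/2}$ for every $k$, which is (26) for $b$.

Now define, with $A$ held fixed,

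$$F(\gamma,y)=v^T\ell_\gamma(\gamma,y)-\sum_jA(T_j)\ell_{y_j}(\gamma,y).$$

For $\kappa<1$ the function $tu(t)^{-\kappa}$ increases, so $|A(T_j)|\le M_\kappa Tu(T)^{-\kappa}$. Hence $F$ and its first two derivatives in $(\gamma,y/T)$ obey the bounds of Lemma 2(d). By (18), equation (25) states that

$$E\sum_jY_j(t)F_{y_j}=v_0I(t\le t_1)-a(t)s(t)\tag{27}$$

for almost every $t\in\mathcal T$. We use the version of $a$ for which (27) holds everywhere.

For $T\ge t$ we have $1/T\le s(t)/\max\{u(t),u(T)\}$. Thus (9) gives

$$E\Big\{I(T\ge t)\sum_j|F_{y_j}|\Big\}\le M_\kappa s(t)u(t)^{-\kappa}.$$

Together with (27), this proves (26) for $a$. It also shows that $as$ is a difference of two nonnegative nonincreasing functions, each $O^*(s)$ on $G$. By the ratio bound, $a$ has total variation $O^*(1)$ on $G$.

**Step III: Nonsingularity.** Take $v_0=0$. By (25), $Ba$ is the projection of $v^T\ell_\gamma$ on the closed span of the scores for $\Lambda$. Hence $v^T\xi=v^T\ell_\gamma-Ba$ and $\mathcal I=E(\xi\ell_\gamma^T)$.

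If $v^T\mathcal Iv=0$, then $v^T\ell_\gamma-Ba=0$ almost surely. Multiply by $I(T_j>t_j\text{ for all }j)$ and take the expectation given $X$. For bounded $a$, the expectation of such a product is the derivative of the joint survival probability along the corresponding submodel. The resulting formula extends to $a\in L_2(\mu)$ by continuity. We obtain (13) with $-A$ in place of $A$, so $v=0$ by Lemma 5(a). This proves Part B.

**Step IV: Expansion of the score.** Return to general $(v,v_0)$ and put $\Xi=v^T\ell_\gamma-Ba$. We prove that, uniformly over $\Gamma_n$,

$$v^TU(\gamma)-v_0D(t_1)=P_n\Xi-E(\Xi\,\ell_\gamma^T)(\gamma-\gamma^\circ)+O^*(\epsilon_n^2).\tag{28}$$

We do so by evaluating $P_n\{\chi F(\gamma,\hat\Lambda)\}$ in two ways.

*First evaluation.* By the definition of $F$,

$$P_n\{\chi F(\gamma,\hat\Lambda)\}=P_n\{\chi v^T\ell_\gamma(\gamma,\hat\Lambda)\}+\int_0^{t_+}a(t)\,P_n\Big\{\chi\hat\psi\sum_je^{\beta^TZ_j}Y_j(t)\Big\}dt.$$

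Removing $\chi$ from the first term costs $O^*(z)$. Indeed, the families with $\chi=0$ that are not light form a fraction $O^*(z)$ of the sample, and each has score $O^*(1)$ by Lemma 4(b). A light family with $\chi=0$ has $\hat H\le2m\nu t_-$, so its score is $O^*(z)$ by Lemma 1(b,d).

In the integral, the range $t<t_-$ contributes $O^*(z)$, by (10), (11) and (26). On $G$, removing $\chi$ changes the inner average by $O^*(z/t_+)$, as in the proof of Claim 2. Hence

$$P_n\{\chi F(\gamma,\hat\Lambda)\}=v^TU(\gamma)+\mu(1_Ga\hat S/s)+O^*(z).\tag{29}$$

*Second evaluation.* Expand $F$ about the true parameter. By (17) and Lemma 2(d), the remainder is $\preceq P_n\{\chi\omega d(T)^2\}\preceq\epsilon_n^2$. Thus

$$P_n\{\chi F(\gamma,\hat\Lambda)\}=P_n(\chi F)+P_n(\chi F_\gamma^T)(\gamma-\gamma^\circ)+P_n\Big\{\chi\sum_jF_{y_j}D(T_j)\Big\}+O^*(\epsilon_n^2).\tag{30}$$

At the true parameter $F=\Xi+\sum_j\delta_ja(T_j)$. By (10), the first term of (30) is $P_n\Xi+\mu_n(1_Ga)+O^*(z)$. By (18), $EF_\gamma=-E(\Xi\ell_\gamma)$. Lemma 3(a), (10) and Claim 1 then show that the second term is $-E(\Xi\ell_\gamma^T)(\gamma-\gamma^\circ)+O^*(z)$.

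In the third term we replace $P_n$ by $P$. Members with $T_j<t_-$ have $|D(T_j)|\le2t_-$, so by (11) they contribute $O^*(z)$ under either measure. For the other members apply Lemma 3(b), with $\zeta_j=\chi T_jF_{y_j}$ and $f(t)=1_G(t)D(t)/t$. The ratio bound controls the variation of $f$, and

$$\sigma f^2\preceq P\Big\{\chi\omega\sum_j\frac{T_j}{T}d(T_j)^2\Big\}\le m\epsilon_n^2P\{\chi\omega/u(T)\}\preceq\epsilon_n^2.$$

Up to $O^*(z)$, the third term therefore equals

$$\int_{(0,t_+]}E\Big\{\chi\sum_jY_j(t)F_{y_j}\Big\}\,dD(t).$$

On $(0,t_-)$ the integrand is $O^*(z/t_-)$, and $D$ has variation at most $3t_-$. On $G$, removing $\chi$ changes the integrand by $O^*(z/t_+)$, and $D$ has variation at most $3t_+$. Now use (27), the relation $dD=d\mu_n/\hat S-dt$, and the bound $t_-\le Mz$. The third term becomes

$$v_0D(t_1)-\mu_n(1_Gas/\hat S)+\mu(1_Ga)+O^*(z).$$

*Comparison.* Put $\rho=s/\hat S-1$. Equating (29) and (30) gives

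$$v^TU(\gamma)-v_0D(t_1)=P_n\Xi-E(\Xi\ell_\gamma^T)(\gamma-\gamma^\circ)-(\mu_n-\mu)(1_Ga\rho)-\mu\Big(\frac{1_Ga\rho^2}{1+\rho}\Big)+O^*(z).$$

By (17), $\rho\preceq d$ on $G$, so the last integral is $O^*(\epsilon_n^2)$ by (10) and (26). By Step II and the ratio bound, $1_Ga\rho$ has total variation $O^*(1)$. Lemma 3(b) then gives $(\mu_n-\mu)(1_Ga\rho)\preceq\epsilon_n^2$. Since $z=\epsilon_n^2n^{2\eta}$ and $\eta$ is arbitrary, (28) follows.

**Step V: Conclusions.** Taking $v_0=0$ in (28) gives (7), and the same expansion at $\gamma=\hat\gamma$. By Part A, $\hat\gamma$ is eventually an interior point, so $U(\hat\gamma)=0$. Part B then gives (8).

Next take $v=0$ and $v_0=1$, and denote the solution of (25) by $a_1$. From (28) and (8),

$$\hat\Lambda(t_1,\hat\gamma)-\Lambda^\circ(t_1)=P_n\{Ba_1-E(Ba_1\,\ell_\gamma^T)\mathcal I^{-1}\xi\}+O^*(\epsilon_n^2).\tag{31}$$

Joint asymptotic normality follows from the central limit theorem.

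The influence functions in (8) and (31) lie in the closed span of the scores. By (25), their covariances with a score $v^T\ell_\gamma+B\tilde a$ are $v$ and $\tilde A(t_1)$, which are the derivatives of the parameters being estimated. They also have mean zero given $X$, so they are orthogonal to the scores for the distribution of $X$. They are therefore the efficient influence functions. An estimator that is asymptotically linear with the efficient influence function is regular and efficient (van der Vaart, 1998, Lemma 25.23). This proves Part C.

By (8) and the law of the iterated logarithm, the points $\hat\gamma+n^{-1/2}e_k$ eventually lie within $\epsilon_n$ of $\gamma^\circ$. Hence (7) and (8) give $\hat{\mathcal I}=\mathcal I+O^*(n^{-1/6})$.

Finally, by Lemma 4(a), $pl$ is a maximum of smooth functions over a compact set of jumps, so it is Lipschitz. The function $l\{\cdot,\hat\Lambda(\cdot,\gamma)\}$ touches $pl$ from below at $\gamma$. The derivative of $pl$ along a segment with direction $v$ therefore equals $nv^TU(\gamma)$ almost everywhere. Integrating (7) from $\gamma^\circ$ to $\hat\gamma$ gives

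$$2\{pl(\hat\gamma)-pl(\gamma^\circ)\}=n\bar\xi^T\mathcal I^{-1}\bar\xi+O^*(n^{-1/6}).$$

This proves Part D and completes the proof of the theorem. ∎
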